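\documentclass[final]{siamltex}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oa}{\overline{a}}
\newcommand{\oG}{\overline{G}}
\newcommand{\bu}{\mathrm{u}}
\newcommand{\bp}{\mathrm{p}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short proof of pulse stabilization in time dependent randomly
  layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a pulse that travels a long distance in a layered medium
whose wave speed has weak random fluctuations in range and time.
Borcea and S{\o}lna showed, for slowly and for rapidly changing media,
that the wave front has a deterministic limit when it is observed at
the random travel time. Their proof relies on martingale estimates
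along the random characteristics. We give a short proof of the same
theorem, in both regimes and for the same scaling exponents, that
needs no such estimates. The flow of the characteristics has a
Jacobian with deterministic upper and lower bounds. By stationarity,
the law of the medium seen from a characteristic is then at most a
constant multiple of its law seen from a fixed point, so averaging
along characteristics reduces to averaging along a straight line. The
proof also weakens the hypotheses: mixing is replaced by the
convergence of the sample mean and sample autocorrelation of the
fluctuations in their fast variable.
\end{abstract}

\section{Introduction}
\label{sect:intro}
We revisit the propagation of a plane wave pulse through a randomly
layered medium that changes in time. The fluctuations of the wave
speed are weak, but the pulse travels over so many wavelengths that
they alter both its shape and its arrival time. The problem is to
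determine the shape. \emph{Pulse stabilization} is the statement that
in the limit it depends only on the autocorrelation of the
fluctuations, and not on their realization.

For time independent media the phenomenon was discovered by O'Doherty
and Anstey \cite{ODA}. It has been analyzed mathematically in
\cite{BPW,BB,CF}, among other works, and for media with long range
correlations in \cite{GS}. The time domain method of \cite{BPW},
presented in \cite[Section 8.1]{FGPS}, eliminates the backscattered
wave and averages the resulting integral equation for the front.
Other effects of random temporal fluctuations are studied in
\cite{AFGN}, for time reversal, and in \cite{CCPS}, for the energy of
waves in spatially uniform media.

The theorem that concerns us is due to Borcea and S{\o}lna
\cite[Theorem 3.2]{BS}, who extended the time domain method to media
that vary in both range and time. The new difficulty in such media is
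that the kernel of the integral equation must be averaged along
characteristics that depend on the medium. Moreover, the
characteristics issued from different points of the pulse may spread
or focus. In \cite[Appendices C and D]{BS} these effects are
controlled by comparing the travel time with an integral over the
unperturbed path, conditioning on the medium at a lagged range, and
estimating several martingales under a quantitative mixing assumption.
We know of no other proof of the theorem.

The main result of this paper is a proof in which that analysis is
replaced by one change of variables, given in Lemma
\ref{lem:transfer}. It shows that a nonnegative functional of the
medium that has small mean at a fixed point also has small mean on a
characteristic. Thus we never need to estimate where the
characteristic is. A single averaging lemma follows, and it controls
both the spreading of the characteristics and the kernel. We keep from
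\cite{BPW,FGPS,BS} the general plan of an integral equation followed
by averaging and Gronwall's inequality. The change of variables is
borrowed from the theory of Lagrangian observations of homogeneous
random flows, due to Lumley \cite{Lumley} and Port and Stone \cite{PS}
for incompressible flows, and developed by Zirbel \cite{Zirbel} in a
setting that allows compressibility. Our contribution is to apply it
to the characteristics, and to show that it suffices for pulse
stabilization.

Section \ref{sect:formulation} describes the model and the
assumptions. We state the theorem in section \ref{sect:statement},
prove it in section \ref{sect:proof}, and summarize in section
\ref{sect:summary}. Two brief appendices derive the equations for the
wave amplitudes and check that the hypotheses of \cite{BS} imply ours.

\section{Formulation of the problem}
\label{sect:formulation}
We use the model of \cite{BS}, written directly in scaled variables.
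In the slab $0<z<L$ the acoustic fields satisfy
\begin{equation}
\rho\,\partial_t \bu + \partial_z \bp = 0, \qquad
\frac{1}{\rho\, c_\ep^2(t,z)}\,\partial_t \bp + \partial_z \bu = 0,
\label{eq:acoustic}
\end{equation}
with constant density $\rho$ and random wave speed $c_\ep$. They
vanish for $t\le 0$. The pulse that enters the slab at $z=0$ is
$f(t/\ep^2)$, where $\ep$ is a small parameter and $f\in C^1(\real)$
has support in $[0,S]$.

\subsection{The asymptotic regime}
The wave speed and impedance are
\begin{equation}
c_\ep = \frac{c_o}{n}, \qquad \zeta_\ep = \rho\, c_\ep, \qquad
n(t,z) = 1+\ep\,\mu\Big(\frac{t}{\ep^\alpha},\frac{z}{\ep^\beta}\Big),
\label{eq:speed}
\end{equation}
where $c_o>0$ is constant and $\mu$ is a random field on $\real^2$.
As in \cite{BS}, there are two cases.

\smallskip
\textbf{Regime 1} (slowly changing media): $0\le\alpha\le1$ and
$\beta=2$. We set $e=(0,1)$.

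\textbf{Regime 2} (rapidly changing media): $\alpha=2$ and
$0\le\beta\le1$. We set $e=(1,0)$.

\smallskip\noindent
The vector $e$ points along the fast argument of $\mu$. We write
$\mu_t$ and $\mu_z$ for the partial derivatives of $\mu$, and
$\mu_e=e\cdot\nabla\mu$.

\subsection{Random model of the fluctuations}
\label{sect:medium}
The field $\mu$ is stationary, meaning that its law is invariant under
the shifts $\theta_x\mu=\mu(x+\cdot)$, $x\in\real^2$. It has mean zero
and autocorrelation $\Phi(x)=\EE[\mu(0)\mu(x)]$. Its realizations are
$C^2$, and $\mu$ and its first and second derivatives are bounded by a
deterministic constant. We take $\ep\le 1$ small enough that
$1/2\le n\le2$.

Our only assumption on the dependence structure of $\mu$ is that for
each $h\ge0$
\begin{equation}
\frac1R\int_0^R dr\,\mu(re)\to0, \qquad
\frac1R\int_0^R dr\,\mu(re)\,\mu\big((r+h)e\big)\to\Phi(he),
\label{eq:LLN}
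\end{equation}
in probability as $R\to\infty$. Since $\mu$ is bounded, these limits
also hold in mean. The mixing conditions of \cite{BS} imply
(\ref{eq:LLN}), as shown in Appendix \ref{ap:mixing}.

\section{Statement of results}
\label{sect:statement}
The amplitudes of the right and left going waves are
\begin{equation}
A_\ep=\zeta_\ep^{-1/2}\bp+\zeta_\ep^{1/2}\bu, \qquad
B_\ep=-\zeta_\ep^{-1/2}\bp+\zeta_\ep^{1/2}\bu .
\label{eq:AB}
\end{equation}
In terms of the derivatives $D^\pm=\partial_z\pm c_\ep^{-1}\partial_t$
along the two families of characteristics, equations
(\ref{eq:acoustic}) become (see Appendix \ref{ap:system})
\begin{equation}
D^+A_\ep=\frac{M^+}{\ep}B_\ep, \qquad
D^-B_\ep=\frac{M^-}{\ep}A_\ep, \qquad
M^\pm=-\frac{\ep\,D^\pm n}{2n}.
\label{eq:system}
\end{equation}
The boundary conditions are those of \cite{BS},
\begin{equation}
A_\ep(t,0)=f(t/\ep^2), \qquad B_\ep(t,L)=0.
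\label{eq:bc}
\end{equation}
For each $\ep$ and each realization of $\mu$, this is a linear
hyperbolic system with $C^1$ coefficients and compatible $C^1$ data.
By the classical theory \cite[Chapter V]{CH}, it has a unique $C^1$
solution that is zero for $t\le0$, and this solution is causal: it
vanishes on and ahead of the right going characteristic from the
origin.

\subsection{The wave front and the travel time}
We call the right going characteristics \emph{rays}. The ray with
label $s$ is the curve $z\mapsto(t_\ep(z,s),z)$, where
\begin{equation}
\partial_z t_\ep(z,s)=\frac{1}{c_\ep(t_\ep(z,s),z)}, \qquad
t_\ep(0,s)=\ep^2s.
\label{eq:ray}
\end{equation}
Formula (\ref{eq:speed}) makes sense in the whole plane, and we use it
to define the rays for all real $z$ and $s$. Fix $0<T\le L/c_o$, let
$Q=[0,T]\times[0,S]$, and denote by $\|\cdot\|$ the supremum norm on
$Q$. The wave front and the Jacobian of the flow of rays are
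\begin{equation}
a_\ep(\tau,s)=A_\ep\big(t_\ep(c_o\tau,s),c_o\tau\big), \qquad
J_\ep(\tau,s)=\ep^{-2}\,\partial_s t_\ep(c_o\tau,s).
\label{eq:front}
\end{equation}
The next lemma says that the rays stay nearly parallel. Its first part
is proved in section \ref{sect:coord}, and its second part in section
\ref{sect:end}.

\begin{lemma}
\label{lem:J}
In regimes $1$ and $2$ the following statements hold.

{\rm (i)} There is a deterministic constant $\Lambda\ge1$, independent
of $\ep$, such that $\Lambda^{-1}\le J_\ep(\tau,s)\le\Lambda$ for all
$\tau\in[0,T]$ and $s\in\real$.

{\rm (ii)} $\EE\|J_\ep-1\|\to0$ as $\ep\to0$.
\end{lemma}

\subsection{Pulse stabilization}
\label{sect:PS}
The following result contains \cite[Theorem 3.2]{BS}.

\begin{theorem}
\label{thm:main}
Let $\mu$ satisfy the assumptions of section \ref{sect:medium}, and
define
\begin{equation}
\Psi(h)=\begin{cases}
-\partial_z^2\Phi(0,c_oh) & \mbox{in regime 1},\\[2pt]
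c_o^{-2}\,\partial_t^2\Phi(h,0) & \mbox{in regime 2}.
\end{cases}
\label{eq:Psi}
\end{equation}
Let $\oa$ be the solution of the deterministic problem
\begin{equation}
\partial_\tau\oa(\tau,s)=-\frac{c_o^2}{8}\int_0^s dy\,
\Psi\Big(\frac{s-y}{2}\Big)\,\oa(\tau,y), \qquad \oa(0,s)=f(s).
\label{eq:limit}
\end{equation}
Then $\EE\|a_\ep-\oa\|\to0$ as $\ep\to0$. In particular,
$a_\ep\to\oa$ in probability in $C(Q)$. If $\Psi$ is integrable, as it
is under the mixing conditions of \cite{BS}, then
\begin{equation}
\oa(\tau,s)=\int_{-\infty}^\infty\frac{d\om}{2\pi}\,\hat f(\om)
\exp\Big[-i\om s-\frac{c_o^2\tau}{4}\int_0^\infty du\,\Psi(u)
\exp(2i\om u)\Big],
\label{eq:formula}
\end{equation}
where $\hat f(\om)=\int ds\,f(s)\exp(i\om s)$.
\end{theorem}

The convergence is proved in section \ref{sect:proof}. To solve
(\ref{eq:limit}), let
$\kappa(s)=-\frac{c_o^2}{8}\Psi(s/2)\,1_{[0,\infty)}(s)$. Convolution
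with $\kappa$ is a bounded operator on $C[0,S]$, so there is a unique
solution,
\[
\oa(\tau,\cdot)=\sum_{j\ge0}\frac{\tau^j}{j!}\,\kappa^{*j}*f,
\]
and both $\oa$ and $\partial_\tau\oa$ are continuous on $Q$. If $\Psi$
is integrable, the series converges uniformly on $\real$ and in
$L^1(\real)$, and its Fourier transform is
$\hat f\exp(\tau\hat\kappa)$. This function is integrable, because
$\hat\kappa$ is bounded and $(1+|\om|)\hat f\in L^2$. Fourier
inversion gives (\ref{eq:formula}).

\subsection{Interpretation of the results}
The limit is the one found in \cite{BS}, where it is shown to describe
attenuation of the pulse in regime 1 and amplification in regime 2.
Theorem \ref{thm:main} shows that it does not depend on any rate of
decorrelation. By the ergodic theorem, (\ref{eq:LLN}) holds whenever
the process $r\mapsto\mu(re)$ is ergodic, which allows long range
correlations as well as periodic media with a uniform random phase.

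Lemma \ref{lem:J} gives $t_\ep(z,s)=t_\ep(z,0)+\ep^2(s+o(1))$ in
probability, so the window of observation moves rigidly with the
leading ray. The position of the window plays no role in the theorem.
Its diffusion limit, and the quantitative travel time estimates in
\cite[Lemma 3.1]{BS}, are separate results that use mixing. We neither
use nor reprove them.

\section{Proof of results}
\label{sect:proof}
Sections \ref{sect:coord} and \ref{sect:inteq} deal with one
realization of the medium at a time. They bound $\|a_\ep-\oa\|$ by
integrals along rays of a few centered stationary fields. Section
\ref{sect:avg} shows that these integrals tend to zero.

We make two normalizations. The substitution $z\to c_oz$ replaces
$\mu(t,z)$ by $\mu(t,c_oz)$ and $\Psi$ by $c_o^2\Psi$, and preserves
the assumptions, so we may take $c_o=1$. Increasing $T$ if necessary,
we may also take $T=L$. Below, $C$ denotes deterministic constants
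that do not depend on $\ep$ or on the point considered, and $O(\eta)$
is a quantity bounded by $C\eta$.

\subsection{The travel time coordinates}
\label{sect:coord}
Differentiating (\ref{eq:ray}) in $s$, we get
\begin{equation}
J_\ep(\tau,s)=\exp\int_0^\tau du\,(\partial_tn)\big(t_\ep(u,s),u\big)>0.
\label{eq:Jexp}
\end{equation}
Since also $|t_\ep(\tau,s)-\ep^2s|\le2|\tau|$, the map
$(\tau,s)\mapsto(t,z)=(t_\ep(\tau,s),\tau)$ is a diffeomorphism of the
plane. We use it to view all functions of $(t,z)$ as functions of
$(\tau,s)$. The chain rule gives $\partial_\tau=D^+$ and
$\partial_s=\ep^2J_\ep\partial_t$. Because $D^-=D^+-2n\partial_t$, it
follows that
\begin{equation}
\partial_s-\ep^2w\,\partial_\tau=-\ep^2w\,D^-, \qquad
w=\frac{J_\ep}{2n}.
\label{eq:Dminus}
\end{equation}

Let $X(\tau,s)=(t/\ep^\alpha,z/\ep^\beta)$ be the point at which the
ray samples $\mu$, so that $n=1+\ep\mu(X)$. We have
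$\ep^2D^\pm X=(\pm\ep^{2-\alpha}n,\ep^{2-\beta})$. With $\sigma=1$ in
regime 1 and $\sigma=-1$ in regime 2, this gives, in the whole plane,
\begin{equation}
\ep^2\partial_\tau X=\ep^2D^+X=e+O(\ep), \qquad
\ep^2D^-X=\sigma e+O(\ep).
\label{eq:DX}
\end{equation}
The coefficients $M^\pm=-\nabla\mu(X)\cdot\ep^2D^\pm X/(2n)$ in
(\ref{eq:system}) therefore satisfy
\begin{equation}
M^+=-\frac12\,\mu_e(X)+O(\ep), \qquad
M^-=-\frac\sigma2\,\mu_e(X)+O(\ep).
\label{eq:M}
\end{equation}

Now consider the integrand in (\ref{eq:Jexp}). In regime 1 it equals
$\ep^{1-\alpha}\mu_t(X)$. In regime 2 it is of order $1/\ep$, but its
large part is a derivative along the ray:
\[
\partial_tn=\frac{D^+n-\partial_zn}{n}
=\partial_\tau\log n-\ep^{1-\beta}\,\frac{\mu_z(X)}{n}.
\]
Since $n=1+O(\ep)$, we obtain for $\tau\in[0,T]$ and $s\in\real$ that
\begin{equation}
\log J_\ep(\tau,s)=\begin{cases}
\displaystyle\ep^{1-\alpha}\int_0^\tau du\,\mu_t(X(u,s))
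& \mbox{in regime 1},\\[10pt]
\displaystyle-\ep^{1-\beta}\int_0^\tau du\,\mu_z(X(u,s))+O(\ep)
& \mbox{in regime 2}.
\end{cases}
\label{eq:logJ}
\end{equation}
The powers of $\ep$ are nonnegative and $\nabla\mu$ is bounded, so
$|\log J_\ep|\le C$. This proves Lemma \ref{lem:J}(i). In particular,
$0<w\le\Lambda$ on $Q$.

\subsection{The integral equation}
\label{sect:inteq}
Let $b_\ep=B_\ep/\ep$. By (\ref{eq:system}) and (\ref{eq:Dminus}), we
have on $Q$
\begin{equation}
\partial_\tau a_\ep=M^+b_\ep, \qquad
(\partial_s-\ep^2w\,\partial_\tau)\,b_\ep=-wM^-a_\ep.
\label{eq:ab}
\end{equation}
The boundary conditions give $a_\ep(0,s)=f(s)$ and $b_\ep(T,s)=0$, and
causality gives $b_\ep(\tau,0)=0$.

We parameterize the left going characteristic through $(u,s)\in Q$ by
the label $y$ of the ray that it crosses. It is the curve
$(\gamma(y),y)$ with
\[
\gamma'(y)=-\ep^2w(\gamma(y),y), \qquad \gamma(s)=u.
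\]
Follow it as $y$ decreases from $s$, until it first meets the side
$y=0$ or the side $\tau=T$ of $Q$, at $y=Y(u,s)$. There $b_\ep=0$.
Since $0<w\le\Lambda$,
\begin{equation}
0\le\gamma(y)-u\le\Lambda S\ep^2, \qquad\mbox{and}\qquad
Y(u,s)=0\ \mbox{ if }\ u<T-\Lambda S\ep^2.
\label{eq:gamma}
\end{equation}
Integrating the second equation in (\ref{eq:ab}) along this curve and
substituting in the first, we obtain the exact equation
$a_\ep=f+\cK_\ep a_\ep$, where
\begin{align}
[\cK_\ep\varphi](\tau,s)&=\int_0^\tau du\int_{Y(u,s)}^s dy\,
k_\ep(u,s,y)\,\varphi(\gamma(y),y), \label{eq:K}\\
k_\ep(u,s,y)&=-M^+(u,s)\,(wM^-)(\gamma(y),y). \nonumber
\end{align}
The kernel $k_\ep$ is bounded by a constant $C$.

To approximate it, let $\delta_\ep=\ep+\|J_\ep-1\|$, so that
$w=1/2+O(\delta_\ep)$ on $Q$. Equations (\ref{eq:Dminus}) and
(\ref{eq:DX}) give
\[
\frac{d}{dy}X(\gamma(y),y)=-w\,\ep^2D^-X=-\frac\sigma2\,e+O(\delta_\ep),
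\]
and thus $X(\gamma(y),y)=X(u,s)+\sigma\frac{s-y}{2}e+O(\delta_\ep)$.
Using (\ref{eq:M}) and the Lipschitz continuity of $\mu_e$, we get
\begin{equation}
k_\ep(u,s,y)=-\frac18\,G_{(s-y)/2}\big(X(u,s)\big)+O(\delta_\ep),
\qquad G_h(x)=\sigma\mu_e(x)\,\mu_e(x+\sigma he).
\label{eq:kernel}
\end{equation}
Differentiating $\EE[\mu(x)\mu(x')]=\Phi(x'-x)$ in $x$ and $x'$, and
recalling that $\Phi$ is even, we see that in both regimes
\begin{equation}
\EE[G_h(x)]=-\sigma\,[(e\cdot\nabla)^2\Phi](he)=\Psi(h).
\label{eq:mean}
\end{equation}

We now compare $a_\ep$ with $\oa$. Their difference satisfies
\[
a_\ep-\oa=\cK_\ep(a_\ep-\oa)+g_\ep, \qquad g_\ep=f+\cK_\ep\oa-\oa.
\]
Hence $m(s)=\max_{\tau\in[0,T]}|a_\ep(\tau,s)-\oa(\tau,s)|$ obeys
$m(s)\le\|g_\ep\|+C\int_0^sdy\,m(y)$, and Gronwall's inequality gives
$\|a_\ep-\oa\|\le C\|g_\ep\|$.

In $\cK_\ep\oa$ we substitute (\ref{eq:kernel}), then replace
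$\oa(\gamma(y),y)$ by $\oa(u,y)$, and then replace $Y$ by $0$. The
last two steps each cost $O(\ep^2)$, by (\ref{eq:gamma}) and the
boundedness of $\oa$ and $\partial_\tau\oa$. Subtracting the integral
in $\tau$ of (\ref{eq:limit}), we find
\begin{equation}
g_\ep(\tau,s)=-\frac18\int_0^sdy\int_0^\tau du\,
\Big[G_{(s-y)/2}\big(X(u,s)\big)-\Psi\Big(\frac{s-y}{2}\Big)\Big]
\oa(u,y)+O(\delta_\ep).
\label{eq:g}
\end{equation}
For a stationary field $G$ with mean $\oG$, define
\begin{equation}
\Delta_\ep(G)=\sup_{(\tau,s)\in Q}\Big|\int_0^\tau du\,
\big[G(X(u,s))-\oG\,\big]\Big|.
\label{eq:Delta}
\end{equation}
By (\ref{eq:mean}) and an integration by parts in $u$, the inner
integral in (\ref{eq:g}) is bounded by
$(\|\oa\|+T\|\partial_\tau\oa\|)\,\Delta_\ep(G_{(s-y)/2})$. We have
proved that for every realization of the medium,
\begin{equation}
\|a_\ep-\oa\|\le C\Big[\ep+\|J_\ep-1\|
+\int_0^{S/2}dh\,\Delta_\ep(G_h)\Big].
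\label{eq:pathwise}
\end{equation}

\subsection{Stochastic averaging}
\label{sect:avg}
An \emph{observable} is a field of the form $G(x)=\Gamma(\theta_x\mu)$,
with $\Gamma$ a measurable functional, that is bounded and Lipschitz
in $x$ with deterministic constants. We call it \emph{self-averaging}
if
\[
\lim_{R\to\infty}\EE\,\big|G^R(0)-\oG\,\big|=0, \qquad\mbox{where}\quad
G^R(x)=\frac1R\int_0^Rdr\,G(x+re).
\]

\subsubsection{The medium seen from a ray}
The next lemma is the key step. It is a one-sided version of the
relation between Lagrangian and Eulerian averages in
\cite{Lumley,PS,Zirbel}.

\begin{lemma}
\label{lem:transfer}
If $H$ is a nonnegative observable, then
\[
\EE\big[H(X(\tau,s))\big]\le\Lambda\,\EE[H(0)], \qquad
\tau\in[0,T],\quad s\in\real.
\]
\end{lemma}

\begin{proof}
Fix $\ep$ and $\tau$. By uniqueness for (\ref{eq:ray}), the function
$t_\ep(\cdot,s)-\ep^2s$ is the travel time of the ray with label $0$
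in the shifted medium $\tilde\mu=\theta_{(\ep^{2-\alpha}s,0)}\mu$.
Displaying the dependence of $X$ on the medium, this means that
\[
\theta_{X(\tau,s;\mu)}\,\mu=\theta_{X(\tau,0;\tilde\mu)}\,\tilde\mu .
\]
Since $\tilde\mu$ and $\mu$ have the same law, the number
$\lambda=\EE[H(X(\tau,s))]$ does not depend on $s$.

Integrate over $s\in[0,N]$ and, for each realization, change variables
to $\xi=t_\ep(\tau,s)/\ep^2$. Then $ds=d\xi/J_\ep\le\Lambda\,d\xi$ by
Lemma \ref{lem:J}(i), and $\xi$ stays in $[0,N+2T/\ep^2]$ because
$0<n\le2$. Therefore
\[
\int_0^Nds\,H(X(\tau,s))\le\Lambda\int_0^{N+2T/\ep^2}d\xi\,
H\big(\ep^{2-\alpha}\xi,\tau/\ep^\beta\big).
\]
On the right, $H$ is evaluated at deterministic points. Taking
expectations gives $N\lambda\le\Lambda(N+2T/\ep^2)\,\EE[H(0)]$. Divide
by $N$ and let $N\to\infty$.
\end{proof}

\subsubsection{Averaging along rays}
Over a range $\ep^2R$, with $R$ fixed, the curve $X(\cdot,s)$ is
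nearly a segment parallel to $e$. We can therefore use the classical
device of local averages \cite{SVM}, and estimate them with Lemma
\ref{lem:transfer}.

\begin{lemma}
\label{lem:avg}
If $G$ is a self-averaging observable, then $\EE[\Delta_\ep(G)]\to0$
as $\ep\to0$.
\end{lemma}

\begin{proof}
We may assume that $\oG=0$. Let $I(\tau,s)=\int_0^\tau du\,G(X(u,s))$.
For $0\le r\le R$, (\ref{eq:DX}) gives
$X(u,s)+re=X(u+\ep^2r,s)+O(\ep R)$. Since $G$ is Lipschitz and
bounded, we have on $Q$
\[
\int_0^\tau du\,G\big(X(u,s)+re\big)
=\int_{\ep^2r}^{\tau+\ep^2r}du\,G\big(X(u,s)\big)+O(\ep R)
=I(\tau,s)+O(\ep R).
\]
Averaging over $r\in[0,R]$, we obtain
\begin{equation}
\sup_{\tau\in[0,T]}|I(\tau,s)|\le\int_0^Tdu\,\big|G^R(X(u,s))\big|
+C\ep R.
\label{eq:local}
\end{equation}
By Lemma \ref{lem:transfer} with $H=|G^R|$, the integral in
(\ref{eq:local}) has expectation at most $\Lambda T\,\EE|G^R(0)|$.

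Next, $|\partial_sX|=\ep^{2-\alpha}J_\ep\le\Lambda$ on $Q$, so $I$ is
Lipschitz in $s$ with a constant $C$. For any integer $N\ge1$ we thus
have $\Delta_\ep(G)\le\sum_{j=1}^N\sup_\tau|I(\tau,jS/N)|+C/N$, and
consequently
\[
\EE[\Delta_\ep(G)]\le N\big(\Lambda T\,\EE|G^R(0)|+C\ep R\big)+C/N,
\]
with $C$ independent of $R$ and $N$. Let $\ep\to0$, then $R\to\infty$,
and finally $N\to\infty$.
\end{proof}

\subsubsection{End of the proof}
\label{sect:end}
The self-averaging observables form a vector space, which is invariant
under translations by stationarity. An observable that is a limit of
self-averaging ones, uniformly in $x$ and in the realization, is also
self-averaging. By (\ref{eq:LLN}), this space contains the translates
of $\mu$ and all the products $\mu(x+h_1e)\,\mu(x+h_2e)$. The
difference quotients of $\mu$ converge uniformly to its first
derivatives, because the second derivatives are bounded. It follows
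that $\mu_t$, $\mu_z$ and every $G_h$ are self-averaging observables,
and that $\mu_t$ and $\mu_z$ have mean zero.

Equation (\ref{eq:logJ}) and Lemma \ref{lem:J}(i) give
\[
\|J_\ep-1\|\le\Lambda\|\log J_\ep\|
\le C\big[\ep+\Delta_\ep(\mu_t)+\Delta_\ep(\mu_z)\big],
\]
so Lemma \ref{lem:J}(ii) follows from Lemma \ref{lem:avg}. The latter
also gives $\EE[\Delta_\ep(G_h)]\to0$ for each $h$, and
$\Delta_\ep(G_h)\le C$ uniformly in $h$ and $\ep$. Taking the
expectation in (\ref{eq:pathwise}) and using dominated convergence in
$h$, we conclude that $\EE\|a_\ep-\oa\|\to0$. Theorem \ref{thm:main}
is proved. $\Box$

\section{Summary}
\label{sect:summary}
We have proved the pulse stabilization theorem of \cite{BS} by one
argument for slowly and rapidly changing media, including the endpoint
scalings $\alpha=1$ and $\beta=1$. In travel time coordinates the wave
front solves an exact Volterra equation, and its distance from the
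limit is bounded by integrals of centered stationary fields along the
rays. The scaling gives a deterministic bound on the compression of
the rays. Together with stationarity, this bound transfers the law of
large numbers from a fixed line to the rays, with no need for mixing.
The bound is not available for $1<\alpha<2$ in regime 1, or
$1<\beta<2$ in regime 2. These exponents lie outside the theorem of
\cite{BS}, where an extension to them is announced in a footnote, and
we have not treated them.

\appendix
\section{The equations for the wave amplitudes}
\label{ap:system}
Equations (\ref{eq:acoustic}) read
$\partial_z\bp=-\zeta_\ep c_\ep^{-1}\partial_t\bu$ and
$\zeta_\ep\partial_z\bu=-c_\ep^{-1}\partial_t\bp$. Their sum and
difference are $D^\pm\bp\pm\zeta_\ep D^\pm\bu=0$. Thus, when we apply
$D^+$ to $A_\ep$ and $D^-$ to $B_\ep$ in (\ref{eq:AB}), only the
derivatives of $\zeta_\ep^{\pm1/2}$ remain:
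\[
D^+A_\ep=\tfrac12(D^+\log\zeta_\ep)\,B_\ep, \qquad
D^-B_\ep=\tfrac12(D^-\log\zeta_\ep)\,A_\ep.
\]
This is (\ref{eq:system}), because $\zeta_\ep=\rho c_o/n$.

\section{Comparison with the mixing assumption}
\label{ap:mixing}
Let $\cF_r$ be the $\sigma$-algebra generated by $\mu(x)$ for
$x\cdot e\le r$. The mixing conditions of \cite[Section 3.1]{BS},
which are in range for regime 1 and correspondingly in time for regime
2, require that for some $d>2$
\[
\big|\EE[\mu(x)\,|\,\cF_r]\big|\le C\ell^{-d}, \qquad
\big|\EE[\mu(x)\mu(x')\,|\,\cF_r]-\Phi(x'-x)\big|\le C\ell^{-d},
\]
whenever $\ell>0$ and $x\cdot e,\ x'\cdot e\ge r+\ell$. The analogous
bounds are assumed for the first derivatives of $\mu$.

Let $Z(r)$ be either $\mu(re)$ or $\mu(re)\mu((r+h)e)-\Phi(he)$, with
$h\ge0$. This is a bounded, centered, stationary process, and $Z(0)$
is $\cF_h$ measurable. Conditioning on $\cF_h$ gives
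$|\EE[Z(0)Z(r)]|\le C(r-h)^{-d}$ for $r>h$. Hence
\[
\EE\Big[\Big(\frac1R\int_0^Rdr\,Z(r)\Big)^2\Big]
\le\frac2R\int_0^Rdr\,\big|\EE[Z(0)Z(r)]\big|\to0,
\]
which proves (\ref{eq:LLN}). Similarly, $\mu_e(0)$ is $\cF_0$
measurable, as a limit of backward difference quotients, and
conditioning on $\cF_0$ gives
\[
\big|[(e\cdot\nabla)^2\Phi](\ell e)\big|
=\big|\EE[\mu_e(0)\mu_e(\ell e)]\big|\le C\ell^{-d}.
\]
Since $\Psi$ is also bounded and even, it is integrable.

\end{document}
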